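\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{procedure}{Procedure}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\Sup}{\mathrm{SupFDR}}

\title{Sharp False Discovery Rate Control for Fallback Procedures:\\
Combining Level Transfer with Rejection Counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider false discovery rate (FDR) control when $m$ hypotheses are tested one at a time in a fixed order. Grandhi, Guo, Loh and Sarkar (2026) introduced two fallback procedures for this problem, one for positive regression dependence (PRDS) and one for arbitrary dependence, and asked whether the correction in the second can be sharpened. We improve both procedures uniformly, under the same assumptions and for all weights, and extend their guarantees to arbitrary stopping. Under PRDS, the new procedure also makes every rejection made by LOND whenever the weights are nonincreasing. We give a necessary and sufficient condition for a monotone decision-based rule to be valid under PRDS at all levels. Under arbitrary dependence, we sharpen the correction and show that the unused part of the level pays for an additional LOND-type term. A linear version of this procedure is maximal among linear fallback rules. Finally, we show that without any correction the worst-case FDR over all horizons and weights is exactly $\alpha\{1+\log(1/\alpha)\}$, and that it is below $2\alpha$ for nonincreasing weights.
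\end{abstract}

\section{Introduction}

In many studies the hypotheses come in a fixed order, and each must be decided before the later $p$-values are seen. A procedure controlling the false discovery rate \citep{bh} can then reward earlier discoveries in two ways. LOND multiplies the current allocation by one plus the number of discoveries \citep{jm}. The fallback procedure passes the level of a rejected hypothesis to its successor \citep{wiens,tian}. The first mechanism works well when discoveries are numerous, and the second when they are consecutive.

Building on the fixed-sequence procedure of \citet{lynch}, \citet{ggls} combined the two. They multiply the transferred level by $1+R/q$, where $R$ hypotheses have been rejected and $q$ remain. Their Theorem~3 gives FDR control under positive regression dependence (PRDS). Their Theorem~4 gives control under arbitrary dependence after division by a harmonic factor. Both procedures lose considerable power. The multiplier is far below the LOND multiplier $1+R$, and in one reported scenario the PRDS procedure has power $0.336$ against $0.547$ for LOND. The corrected procedure was less powerful than conventional fallback in all twenty independent core scenarios. The authors identify the sharpening of the correction as a central open question.

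We improve both theorems. Under PRDS, we show that one need not choose between the two mechanisms. With equal weights, the threshold
\begin{equation}\label{eq:equal}
T_i=\frac{\alpha}{m}\,(R_{i-1}+1)\,\frac{m-s+1}{m-i+1},
\end{equation}
where $s$ is the first position after the latest non-rejection, controls the FDR and dominates both LOND and the PRDS fallback procedure. Theorem~\ref{thm:prds} extends this to arbitrary weights. Theorem~\ref{thm:criterion} shows that the kind of inequality used in its proof is necessary as well as sufficient for validity at all levels.

Under arbitrary dependence, we apply the correction to each allocation at the position where it originates, and we give the part that cannot be spent to earlier tests. Theorem~\ref{thm:arb} yields one procedure that dominates the corrected fallback rule and another that dominates conventional fallback. Theorem~\ref{thm:max} shows that their linear versions cannot be enlarged, and Proposition~\ref{prop:both} shows that a valid procedure dominating both benchmarks need not exist, even for equal weights. Theorem~\ref{thm:worst} determines the cost of omitting the correction.

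The remainder of the paper has four sections. Section~\ref{s:setup} fixes notation and reviews related work. Sections~\ref{s:prds} and~\ref{s:arb} treat positive and arbitrary dependence, and Section~\ref{s:disc} states what remains open. All proofs are in the appendix.

\section{Problem Formulation and Related Work}\label{s:setup}

\subsection{Notation and error criteria}

The hypotheses $H_1,\dots,H_m$ have $p$-values $P_1,\dots,P_m$, and $I_0$ indexes the true nulls. A sequential procedure chooses a threshold $T_i\ge0$ as a function of $P_1,\dots,P_{i-1}$ and sets $D_i=\one\{T_i>0,\ P_i\le T_i\}$. We do not cap thresholds at one, since this does not affect any decision. Among the first $t$ tests there are $R_t$ discoveries, of which $V_t$ are false and $S_t$ are true. Put
\[
\FDP(t)=\frac{V_t}{R_t\vee1},\qquad
\FDR=\E\,\FDP(m),\qquad
\Sup=\E\max_{t\le m}\FDP(t).
\]
A bound on the SupFDR \citep{xr,fxr} also bounds the FDR at every data-dependent time. One procedure \emph{contains} another if it makes all of the other's rejections on every sequence of $p$-values.

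Fix $\alpha\in(0,1)$ and weights $\omega_j\ge0$ with sum one, and let $a_j=\alpha\omega_j$. At position $i$, the current run of rejections starts at
\[
s=s(i)=1+\max\bigl(\{j<i:D_j=0\}\cup\{0\}\bigr).
\]
Write
\[
q_i=m-i+1,\qquad K_i=q_i+R_{i-1},\qquad L_i=\sum_{j=s}^ia_j,\qquad
c_i=1+\sum_{k=q_i+1}^m\frac1k,\qquad \ell_i=\sum_{k=1}^i\frac1k .
\]
The quantity $K_i=q_s+R_{s-1}$ is $m$ minus the number of earlier non-rejections, so it is constant along a run.

\subsection{Benchmark procedures}

Conventional fallback uses $T_i=L_i$. LOND with allocations $a_i$ uses $T_i=(R_{i-1}+1)a_i$, and its dependence-adjusted version divides this by $\ell_i$ \citep{jm,zrnic}. The \emph{PRDS fallback} and \emph{corrected fallback} procedures of \citet{ggls} use
\begin{equation}\label{eq:old}
T_i=\frac{K_iL_i}{q_i}\qquad\text{and}\qquad T_i=\frac{K_iL_i}{q_ic_i},
\end{equation}
respectively. All of these rules are \emph{monotone}: $T_i$ is a nondecreasing function of $(D_1,\dots,D_{i-1})$. By induction on $i$, a rule whose thresholds are at least those of a monotone rule at every history contains that rule.

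\subsection{Marginal validity and dependence conditions}

We always assume that $\Pr(P_i\le u)\le u$ for $u\in[0,1]$ and $i\in I_0$. \emph{Arbitrary dependence} means that nothing else is assumed. As in \citet{ggls}, \emph{history-based PRDS} means that for each $i\in I_0$ and each bounded, measurable, coordinatewise nondecreasing $f$, the function
\[
u\longmapsto\E[f(P_1,\dots,P_{i-1})\mid P_i\le u]
\]
is nondecreasing wherever it is defined. It follows from the usual PRDS condition of \citet{by}, under which $\Pr\{(P_1,\dots,P_m)\in A\mid P_i=u\}$ is nondecreasing in $u$ for every increasing set $A$ and every $i\in I_0$.

\subsection{Technical connections with earlier work}

Two devices come from \citet{lynch} and \citet{ggls}: the bound on the FDP through the first false rejection, and the use of a potential function. The dependency-control inequality and the reshaping functions are due to \citet{br}.

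Our pathwise inequality under PRDS is a certificate in the sense of the e-closure principle \citep{closure}. \citet{goeman} uses such certificates to improve the Benjamini--Hochberg procedure under PRDS. \citet{xfr} develop the online version and improve e-LOND and reshaped LOND; one of their constructions passes the weights of false nulls to the next true null. We hold part of those weights in a reserve, which is what allows LOND and fallback to be combined. Their procedures do not address the thresholds in \eqref{eq:old}, and we claim no containment between their procedures and ours. The reuse of slack in an FDR proof is also the basis of the offline anchoring method of \citet{anchor}.

\section{Fallback-Type Procedures under Positive Dependence}\label{s:prds}

\subsection{A Procedure Containing Both LOND and Fallback}

Let $b_i=\min_{j\le i}a_j$.

\begin{procedure}[Fallback with a rejection-count term]\label{proc:prds}
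Test $H_i$ at the threshold
\begin{equation}\label{eq:new}
T_i=\frac{K_iL_i}{q_i}+\frac{R_{s-1}}{q_i}\Bigl(q_sb_s-\sum_{j=s}^ib_j\Bigr).
\end{equation}
\end{procedure}

For nonincreasing weights this simplifies to
\[
T_i=\frac{q_s}{q_i}\,(L_i+R_{s-1}a_s),
\]
and for equal weights it is \eqref{eq:equal}.

\begin{theorem}[Uniform improvement under history-based PRDS]\label{thm:prds}
For all $m$, $\alpha$ and weights, Procedure~\ref{proc:prds} satisfies $\Sup\le\alpha$ under history-based PRDS. It contains the PRDS fallback procedure, and it contains LOND with allocations $b_i$. In particular, for nonincreasing weights it contains both procedures with the same allocations $a_i$ and at the same level.
\end{theorem}

The proof is in Appendix~\ref{app:prds}. It assigns a fixed budget to each true null and maintains two inequalities along the sequence. One covers the current FDP. The other covers the FDP that would result if every remaining hypothesis were falsely rejected.

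\begin{remark}[Size of the improvement]
The second term of \eqref{eq:new} is positive whenever $R_{s-1}>0$, $b_s>0$ and $i<m$. With equal weights, $r$ earlier discoveries and a non-rejection at position $i-1$, the threshold rises from $(1+r/q_i)\alpha/m$ to $(1+r)\alpha/m$. The ratio can be of order $m$. In the scenario quoted in the introduction, containment implies that the power is at least that of LOND.
\end{remark}

\begin{remark}[A condition on the weights is needed]
The last assertion of Theorem~\ref{thm:prds} fails for general weights, whatever procedure is used. Let $m=3$, $\alpha\le1/2$, $3/4<\omega_2<1$ and $\omega_3=0$. Let $P_1=0$, and let $H_2,H_3$ be true with $P_2=P_3=\xi$ uniform. This law is PRDS. The PRDS fallback procedure rejects everything when $\xi\le3\alpha/2$, and LOND rejects $H_2$ when $\xi\le2\alpha\omega_2$. A procedure containing both has FDR at least $\alpha+(\omega_2-3/4)\alpha$.
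\end{remark}

\subsection{An Exact Criterion for Validity}

\begin{theorem}[Necessary and sufficient condition]\label{thm:criterion}
Let $h_i:\{0,1\}^{i-1}\to(0,\infty)$ be nondecreasing, and let $T_i=\alpha h_i(D_1,\dots,D_{i-1})$. The following are equivalent.
\begin{enumerate}
\item[(i)] For every $\alpha\in(0,1)$, $\Sup\le\alpha$ under history-based PRDS.
\item[(ii)] For every $\alpha\in(0,1)$, $\FDR\le\alpha$ whenever the null $p$-values are uniform and the usual PRDS condition holds.
\item[(iii)] For every nonempty $I\subseteq\{1,\dots,m\}$ there are numbers $w_i\ge0$, $i\in I$, with sum at most one, such that
\begin{equation}\label{eq:cert}
\frac{\sum_{i\in I}d_i}{1\vee\sum_{i=1}^md_i}\le\sum_{i\in I}\frac{w_id_i}{h_i(d_1,\dots,d_{i-1})}
\qquad\text{for all }d\in\{0,1\}^m .
\end{equation}
\end{enumerate}
The implication from (ii) to (iii) does not require the $h_i$ to be monotone.
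\end{theorem}

The proof is in Appendix~\ref{app:criterion}. When (iii) fails, linear programming duality supplies the rates of a shock model of the type of \citet{mo}. That model is PRDS and violates (ii).

\begin{remark}[The added term has the best constant]
Take equal weights and multiply the second term of \eqref{eq:new} by $\kappa>1$. Apply \eqref{eq:cert} with $I=\{2,\dots,m\}$ to the history with rejections only at positions $1$ and $i\ge3$. It requires $2mw_i\ge1+\kappa-(\kappa-1)/q_i$. These lower bounds on the $w_i$ have a sum tending to $(1+\kappa)/2>1$. For large $m$, the enlarged rule therefore fails at some level $\alpha$.
\end{remark}

\begin{remark}[E-values]
Suppose that $H_i$ is rejected when an e-value $E_i$ is at least $1/T_i$. Then $D_i/T_i\le E_i$, so \eqref{eq:cert} gives $\Sup\le\alpha$ for arbitrarily dependent e-values. Thus every rule satisfying (ii) is also valid for e-values, and so is Procedure~\ref{proc:prds} by Lemma~\ref{lem:path}. This extends the parallel between the Benjamini--Hochberg procedure and its e-value version \citep{wr}. For e-values, a complete-class theorem in terms of weighted means is due to Sun and Wang; see \citet{closure}.
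\end{remark}

\section{Fallback-Type Procedures under Arbitrary Dependence}\label{s:arb}

\subsection{A Sharper Correction}

For each $j$, choose a nonincreasing probability mass function $\nu_j$ on $\{q_j,\dots,m\}$ and a probability mass function $\lambda_j$ on $\{1,\dots,j\}$. Define
\[
\beta_j(k)=\sum_{l=q_j}^kl\,\nu_j(l),\qquad
\psi_j(k)=\sum_{l=1}^kl\,\lambda_j(l),\qquad
e_i=\sum_{j>i}a_j\nu_j(m).
\]
The procedure labels some of its rejections as \emph{primary}, and only these transfer levels. Let $s^\circ$, $R^\circ_{i-1}$ and $K_i^\circ$ be the versions of $s$, $R_{i-1}$ and $K_i$ computed from primary rejections.

\begin{procedure}[Fallback with corrected allocations]\label{proc:arb}
Test $H_i$ at the threshold
\[
T_i=F_i+e_i\,\psi_i(R_{i-1}+1),\qquad\text{where}\quad
F_i=\frac1{q_i}\sum_{j=s^\circ}^ia_j\beta_j(K_i^\circ).
\]
A rejection is primary if it would also occur at the threshold $F_i+e_i\psi_i(1)$.
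\end{procedure}

Two choices of $\nu_j$ are of main interest. The \emph{harmonic choice} has $\nu_j(q_j)=1/c_j$ and $\nu_j(k)=1/(kc_j)$ for $k>q_j$. It gives $\beta_j(k)=k/c_j$, so that
\begin{equation}\label{eq:harm}
F_i=\frac{K_i^\circ}{q_i}\sum_{j=s^\circ}^i\frac{a_j}{c_j},\qquad
e_i=\frac1m\sum_{j>i}\frac{a_j}{c_j}.
\end{equation}
The \emph{point-mass choice} has $\nu_j(q_j)=1$. It gives $e_i=0$ and $T_i=\sum_{j=s}^ia_jq_j/q_i$. When $\omega_1=1$, both reduce to the fixed-sequence procedure of \citet{lynch}.

\begin{theorem}[Uniform improvement under arbitrary dependence]\label{thm:arb}
For all $m$, $\alpha$ and weights, Procedure~\ref{proc:arb} satisfies $\Sup\le\alpha$ under arbitrary dependence. With the harmonic choice it contains the corrected fallback procedure. If also $\lambda_i(l)=1/(l\ell_i)$, it contains dependence-adjusted LOND with allocations $e_i$. With the point-mass choice it contains conventional fallback.
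\end{theorem}

The proof is in Appendix~\ref{app:arb}. The main observation is that if $z$ true nulls have gone unrejected, then $K_i^\circ\le m-z$. The top $z$ atoms of each later $\nu_j$ are then never used, and they can pay for those $z$ tests.

\begin{remark}[Size of the improvement]
Take equal weights and the harmonic choice. Then
\[
\frac1\alpha\sum_{i=1}^me_i\longrightarrow\int_0^1\frac{1-y}{1-\log y}\,dy\approx0.235
\qquad(m\to\infty).
\]
A LOND-type term with almost a quarter of the level is therefore obtained without giving up any rejection. Suppose that $q_i$ and $R_{i-1}$ are both of order $m$ and that $H_{i-1}$ was not rejected. Both thresholds in \eqref{eq:old} are then of order $\alpha/m$. With $\lambda_i(l)=1/(l\ell_i)$, the new threshold is of order $\alpha/\log m$.
\end{remark}

\subsection{Limits to Further Sharpening}

\begin{definition}[Linear fallback rule]
A linear fallback rule has thresholds
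\[
T_i=\sum_{j=1}^ma_j\,g_{ij}(D_1,\dots,D_{i-1}),
\]
where the nonnegative coefficients $g_{ij}$ do not depend on the weights and $g_{ij}=0$ whenever $j<s(i)$.
\end{definition}

The last condition says that a non-rejection discards the allocations accumulated so far. The class includes every benchmark of Section~\ref{s:setup}. It also includes Procedure~\ref{proc:arb} with $\lambda_i(1)=1$, for which all rejections are primary and the coefficients are
\[
g^*_{ij}=\begin{cases}0,&j<s(i),\\ \beta_j(K_i)/q_i,&s(i)\le j\le i,\\ \nu_j(m),&j>i.\end{cases}
\]

\begin{theorem}[Maximality]\label{thm:max}
Let $\alpha<1/2$. Suppose that a linear fallback rule with $g\ge g^*$ controls the FDR at level $\alpha$ under arbitrary dependence for all positive weights. Then $g_{ij}=g^*_{ij}$ at every history whenever $\min(q_i,q_j)>\alpha m$. In particular, if the rule is valid at all levels, then $g=g^*$.
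\end{theorem}

This extends the optimality result of \citet[Theorem~3.1]{lynch} from fixed-sequence rules to fallback rules. It applies to the harmonic and point-mass choices alike. \citet{ggls} left open whether one may take the larger of the conventional and corrected thresholds. That rule contains both procedures, so the next result answers the question negatively.

\begin{proposition}[No common improvement]\label{prop:both}
Fix $\alpha\in(0,1)$ and take equal weights. For all sufficiently large $m$, no sequential procedure containing both conventional fallback and the corrected fallback procedure controls the FDR at level $\alpha$ under arbitrary dependence.
\end{proposition}

Both results are proved in Appendix~\ref{app:max}.

\subsection{The Cost of Omitting the Correction}

Let $W(\alpha,\omega)$ be the supremum of the FDR of the PRDS fallback procedure, over all sets of true nulls and under arbitrary dependence.

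\begin{theorem}[Worst-case FDR]\label{thm:worst}
For positive weights,
\begin{equation}\label{eq:worst}
\alpha\sum_{j:\,q_j\ge\alpha m}\omega_jc_j\ \le\ W(\alpha,\omega)\ \le\
\alpha\min\Bigl\{\sum_{j=1}^m\omega_jc_j,\ 1+\log\frac1\alpha\Bigr\},
\end{equation}
and the upper bound also holds for the SupFDR. Consequently:
\begin{enumerate}
\item[(i)] $W(\alpha,\omega)=\alpha\sum_j\omega_jc_j$ whenever $\alpha\le1/m$;
\item[(ii)] for every $\alpha\in(0,1)$, $\sup_{m,\omega}W(\alpha,\omega)=\alpha\{1+\log(1/\alpha)\}$;
\item[(iii)] for nonincreasing weights, $W(\alpha,\omega)\le(2-\ell_m/m)\alpha$, with equality for equal weights and $\alpha\le1/m$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:worst}. The bound involving $\log(1/\alpha)$ uses the tail integration behind the FDR-linking theorem of \citet{su}, and the lower bound is in the spirit of \citet{guorao}.

\begin{remark}[A constant correction]
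For nonincreasing weights, it suffices to run the uncorrected rule at level $\alpha/2$. The constant cannot be much smaller. For equal weights and $m\to\infty$, the lower bound in \eqref{eq:worst} tends to $\alpha\{2-2\alpha-\alpha\log(1/\alpha)\}$, which is about $1.75\alpha$ at $\alpha=0.05$.
\end{remark}

\subsection{Illustration and Summary}

Table~\ref{tab} extends the five-hypothesis example of \citet{ggls} to the new procedures. Each history shown has two rejections.

\begin{table}[htbp]
\centering
\caption{Thresholds for $H_4$, in units of $\alpha/5$, with $m=5$ and equal weights. The columns are histories $(D_1,D_2,D_3)$.}
\label{tab}
\begin{tabular}{llccc}
\toprule
Dependence & Procedure & $(1,1,0)$ & $(1,0,1)$ & $(0,1,1)$\\
\midrule
PRDS & LOND & 3 & 3 & 3\\
 & PRDS fallback & 2 & 4 & 6\\
 & Procedure~\ref{proc:prds} & 3 & 4.5 & 6\\
\midrule
Arbitrary & Corrected fallback & 1.12 & 2.24 & 3.36\\
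 & Procedure~\ref{proc:arb}, harmonic, $\lambda_i(1)=1$ & 1.21 & 2.59 & 4.26\\
 & Conventional fallback & 1 & 2 & 3\\
 & Procedure~\ref{proc:arb}, point mass & 1 & 2.5 & 4.5\\
\bottomrule
\end{tabular}
\end{table}

\section{Discussion and Conclusions}\label{s:disc}

Both fallback procedures of \citet{ggls} can be enlarged without additional assumptions, and the enlarged procedures remain valid under any stopping rule within the horizon. The comparisons hold on every data set, so they do not rest on a simulation model.

The optimality results have limits. Theorem~\ref{thm:max} concerns rules that are linear in the weights and valid for all weights. It does not give admissibility for one fixed weight vector among all procedures. Procedure~\ref{proc:prds} is not admissible in that sense. For $m=3$ and equal weights, \eqref{eq:cert} remains solvable if its threshold after the history $(1,0)$ is raised from $2\alpha/3$ to $\alpha$. Theorem~\ref{thm:criterion} reduces the validity of any such monotone enlargement to finitely many linear programs, but we do not know an admissible rule in closed form. The exact value of $W(\alpha,\omega)$ for fixed weights and $\alpha>1/m$ also remains open.

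\appendix

\section{An auxiliary bound}\label{app:aux}

Throughout the appendix, $i^-$ is the last true null before position $i$, with $i^-=0$ if there is none, and $0/0=0$. The following is the dependency-control inequality of \citet[Lemma~3.2]{br}.

\begin{lemma}\label{lem:br}
For a monotone rule and $i\in I_0$, history-based PRDS implies $\E[D_i/T_i]\le1$.
\end{lemma}

\begin{proof}
By induction, each $D_j$, and hence $T_i$, is nonincreasing in the $p$-values. Let $x_1<\dots<x_k$ be the positive values of $T_i$ with $\Pr(P_i\le x_l)>0$, and put $\pi_l=\Pr(T_i\ge x_l\mid P_i\le x_l)$ and $\pi_{k+1}=0$. Marginal validity and then PRDS give
\[
\E[D_i/T_i]\le\sum_{l=1}^k\Pr(T_i=x_l\mid P_i\le x_l)\le\sum_{l=1}^k(\pi_l-\pi_{l+1})\le1.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:prds}}\label{app:prds}

\subsection{Monotonicity and containment}

Since $K_i=q_s+R_{s-1}$, the threshold \eqref{eq:new} can be written as
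\begin{equation}\label{eq:alt}
q_iT_i=K_i\sum_{j=s}^i(a_j-b_j)+q_s\Bigl(R_{s-1}b_s+\sum_{j=s}^ib_j\Bigr).
\end{equation}
The last bracket is the sum of $b_{j\vee s}$ over $j=i$ and the rejected $j<i$. Changing a non-rejection into a rejection adds a term to this sum, increases $K_i$ and does not increase $s$. As $b_j$ and $q_j$ are nonincreasing, the rule is monotone. Equation \eqref{eq:alt} also gives
\begin{equation}\label{eq:lower}
T_i\ge\frac{q_s}{q_i}(R_{i-1}+1)b_i\ge(R_{i-1}+1)b_i .
\end{equation}
The second term of \eqref{eq:new} is nonnegative because $\sum_{j=s}^ib_j\le q_sb_s$. This proves both containments.

By Lemma~\ref{lem:br}, the bound $\Sup\le\alpha$ follows from the next lemma.

\begin{lemma}[Pathwise inequality]\label{lem:path}
There are constants $w_i\ge0$, $i\in I_0$, with sum at most $\alpha$, such that Procedure~\ref{proc:prds} always satisfies
\[
\FDP(t)\le X_t:=\sum_{i\in I_0,\ i\le t}\frac{w_iD_i}{T_i},\qquad t=1,\dots,m.
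\]
\end{lemma}

\subsection{Construction of the budgets}

For integers $n\ge0$ and $\epsilon\in\{0,1\}$, define the reserve $C_t$ and the released amount $\delta_t$ by
\[
C_t(n)=b_t\,\frac{n(q_t-1)}{n+q_t},\qquad C_{m+1}(n)=0,\qquad
\delta_t(n,\epsilon)=a_t+C_t(n)-C_{t+1}(n+\epsilon).
\]
Then $\delta_m=a_m$. For $t<m$ and $q=q_t$, direct calculation gives
\[
\delta_t(n,\epsilon)=a_t+(b_t-b_{t+1})\frac{n(q-1)}{n+q}+b_{t+1}\times
\begin{cases}
\dfrac{n(n+1)}{(n+q-1)(n+q)},&\epsilon=0,\\[10pt]
1-\dfrac{2q-2}{n+q},&\epsilon=1.
\end{cases}
\]
Hence $\delta_t(n,\epsilon)$ is nondecreasing in $n$, and it is at least $a_t-b_{t+1}\ge0$.

Let $n_t$ be the number of false nulls among the first $t$ hypotheses, and set
\[
w_i=\sum_{t=i^-+1}^i\delta_t(n_{t-1},\,n_t-n_{t-1}),\qquad i\in I_0 .
\]
The sum of these terms over all $t\le m$ telescopes to $\alpha$, so $\sum_{i\in I_0}w_i\le\alpha$.

For a rejected position $t$, let $p=\max\{s(t),\,t^-+1\}$. Positions $p,\dots,t-1$ are true discoveries. Define
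\[
Y_t=C_p(S_{p-1})+\sum_{j=p}^ta_j=\sum_{j=p}^{t-1}\delta_j(S_{j-1},1)+a_t+C_t(S_{t-1}).
\]
The $\delta_j$ are nonnegative and nondecreasing in $n$, and $S_{j-1}\le n_{j-1}$. Therefore, with $S=S_{t-1}$,
\begin{align}
Y_t&\ge a_t+C_t(S)=(a_t-b_t)+b_t\,\frac{(S+1)q_t}{S+q_t},\label{eq:Y}\\
w_t&\ge Y_t-C_{t+1}(S)\qquad\text{if }t\in I_0.\label{eq:w}
\end{align}

\subsection{Proof of Lemma~\ref{lem:path}}

We prove by induction on $t$ that
\begin{equation}\label{eq:I1}
R_tX_t\ge V_t,
\end{equation}
and that, whenever $D_t=1$,
\begin{equation}\label{eq:I2}
X_{t-1}+\frac{Y_t}{T_t}\ge\frac{V_{t-1}+q_t}{K_t}=1-\frac{S_{t-1}}{K_t}.
\end{equation}
Inequality \eqref{eq:I1} implies the lemma. It holds at $t=0$ and is preserved when $D_t=0$. So let $D_t=1$, which implies $T_t>0$, and abbreviate
\[
q=q_t,\qquad R=R_{t-1},\qquad S=S_{t-1},\qquad V=V_{t-1},\qquad K=K_t=q+R.
\]
If $t>s$, then $K_{t-1}=K$ and \eqref{eq:alt} gives
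\begin{equation}\label{eq:step}
qT_t=(q+1)T_{t-1}+q_sb_t+K(a_t-b_t).
\end{equation}
We first establish \eqref{eq:I2} in three cases, and then deduce \eqref{eq:I1}.

\medskip\noindent
\emph{Start of a run: $t=s$.} Here $T_t=(a_t-b_t)K/q+(R+1)b_t$. If $R=0$, then $Y_t=T_t=a_t$ and \eqref{eq:I2} holds. Otherwise put $\theta=Sq/(RK)$. Since $S\le R$, we have
\[
\frac{\theta K}q\le1,\qquad \theta(R+1)\le\frac{(S+1)q}{S+q}.
\]
Thus $Y_t\ge\theta T_t$ by \eqref{eq:Y}. By induction $X_{t-1}\ge1-S/R$, and $1-S/R+\theta=1-S/K$.

\medskip\noindent
\emph{After a true discovery: $t>s$ and $t-1\notin I_0$.} Here $X_{t-1}=X_{t-2}$, $V=V_{t-2}$ and $Y_t=Y_{t-1}+a_t$. Put $\eta=KX_{t-1}-V$, which is nonnegative by \eqref{eq:I1} at $t-1$. Inequality \eqref{eq:I2} at $t-1$ reads $KY_{t-1}\ge(q+1-\eta)T_{t-1}$, and we must show that $KY_t\ge(q-\eta)T_t$. This is immediate if $\eta\ge q$. Otherwise \eqref{eq:step} and $q_s\le K$ give
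\[
(q-\eta)T_t\le\Bigl(1-\frac\eta q\Bigr)\{(q+1)T_{t-1}+Ka_t\}
\le(q+1-\eta)T_{t-1}+Ka_t\le KY_t .
\]

\medskip\noindent
\emph{After a false discovery: $t>s$ and $t-1\in I_0$.} Put $B=C_t(S)$, so that $Y_t=B+a_t$. Inequalities \eqref{eq:w} and \eqref{eq:I2} at $t-1$ give
\[
X_{t-1}+\frac B{T_{t-1}}\ge1-\frac SK .
\]
It therefore suffices to show that $(B+a_t)/T_t\ge B/T_{t-1}$, that is, $B(T_t-T_{t-1})\le a_tT_{t-1}$. We have $B\le b_tR(q-1)/K$. By \eqref{eq:lower} at $t-1$, we also have $q_sRb_t\le(q+1)T_{t-1}$ and $Rb_t\le T_{t-1}$. Using \eqref{eq:step},
\begin{align*}
B(T_t-T_{t-1})
&\le\frac{q-1}q\Bigl\{\frac{b_t}K\,(RT_{t-1}+q_sRb_t)+Rb_t(a_t-b_t)\Bigr\}\\
&\le\frac{q-1}q\Bigl\{b_t\,\frac{K+1}K+(a_t-b_t)\Bigr\}T_{t-1}\le a_tT_{t-1},
\end{align*}
where the last step uses $(q-1)(K+1)\le qK$.

\medskip\noindent
\emph{Deduction of \eqref{eq:I1}.} If $t\notin I_0$, then $X_t$ and $V_t$ are unchanged and there is nothing to prove. Let $t\in I_0$, and put
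\[
\gamma=\frac{R(q-1)}{(R+1)q},\qquad\text{so that}\qquad1-\gamma=\frac K{(R+1)q}.
\]
By $S\le R$ and \eqref{eq:Y},
\[
\gamma Y_t\ge\frac{S(q-1)}{(S+1)q}\,Y_t\ge C_t(S)\ge C_{t+1}(S).
\]
Thus $w_t\ge(1-\gamma)Y_t$ by \eqref{eq:w}, and \eqref{eq:I2} gives $X_t\ge\gamma X_{t-1}+(1-\gamma)(V+q)/K$. Since $RX_{t-1}\ge V$,
\[
(R+1)X_t\ge\frac{(q-1)V+V+q}q=V+1.
\]
This is \eqref{eq:I1}, and the induction is complete.\qed

\section{Proof of Theorem~\ref{thm:criterion}}\label{app:criterion}

Assume (iii). Applying \eqref{eq:cert} with $I=I_0$ and $d=(D_1,\dots,D_t,0,\dots,0)$ gives
\[
\max_{t\le m}\FDP(t)\le\alpha\sum_{i\in I_0}\frac{w_iD_i}{T_i},
\]
so (i) follows from Lemma~\ref{lem:br}. Clearly (i) implies (ii).

Suppose now that (iii) fails for $I$. Write $\phi(d)$ for the left side of \eqref{eq:cert} and $h_i(d)$ for $h_i(d_1,\dots,d_{i-1})$. The linear program that minimizes $\sum w_i$ subject to \eqref{eq:cert} is feasible, and its value exceeds one. By duality there are $\mu(d)\ge0$ with
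\begin{equation}\label{eq:dual}
\sum_d\frac{\mu(d)d_i}{h_i(d)}\le1\quad(i\in I),\qquad\sum_d\mu(d)\phi(d)>1 .
\end{equation}
We construct a counterexample to (ii) with $I_0=I$.

\medskip\noindent
\emph{The distribution.} Form a Poisson process of points $y\in[0,\infty]^m$ from the following independent components.

For each $d$, the number of \emph{shocks of type $d$} is Poisson with mean $\alpha\mu(d)$. A shock has independent coordinates. They are $y_i=\infty$ if $d_i=0$; $y_i=0$ if $d_i=1$ and $i\notin I$; and $y_i$ uniform on $(0,\alpha h_i(d))$ if $d_i=1$ and $i\in I$. For $i\in I$, the $i$th coordinates of the shocks of type $d$ have intensity
\[
f_{i,d}(x)=\frac{\mu(d)d_i}{h_i(d)}\,\one\{x<\alpha h_i(d)\},\qquad 0<x<\infty .
\]
For each $i\in I$, add \emph{filler points} whose $i$th coordinate has intensity $1-\sum_df_{i,d}(x)$ and whose other coordinates are infinite. This intensity is nonnegative by \eqref{eq:dual}.

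Let $Z_i$ be the smallest $i$th coordinate of all points, with $Z_i=\infty$ if there is no finite one, and put $P_i=1-e^{-Z_i}$. For $i\in I$, the finite $i$th coordinates form a unit-rate Poisson process, so $P_i$ is uniform.

\medskip\noindent
\emph{Verification of PRDS.} Fix $i\in I$. Given $Z_i=x$, the configuration consists of the Poisson process restricted to $\{y_i>x\}$ and one independent point with $y_i=x$. That point has type $d$ with probability $f_{i,d}(x)$ and is a filler otherwise. Given its type, its other coordinates have a law that does not depend on $x$.

For $x'>x$, a configuration with the conditional law given $Z_i=x'$ is obtained as follows. Delete the points with $x<y_i\le x'$, and move the $i$th coordinate of the extra point to $x'$. If that point has type $d$ with $\alpha h_i(d)\le x'$, make its other coordinates infinite. None of these operations decreases any $Z_j$. This coupling proves the usual PRDS condition.

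\medskip\noindent
\emph{The FDR.} Let $M=\max_{i,d}h_i(d)$. Let $A_d$ be the event that there is exactly one shock, that it has type $d$, and that no filler has a coordinate in $[0,2\alpha M]$. These events are disjoint, and
\[
\Pr(A_d)\ge\alpha\mu(d)\exp\Bigl\{-\alpha\sum_{d'}\mu(d')-2m\alpha M\Bigr\}.
\]
On $A_d$, we have $P_i\le\alpha h_i(d)$ if $d_i=1$. If $d_i=0$, then $P_i>1-e^{-2\alpha M}>\alpha M$ for small $\alpha$. By induction the decision vector equals $d$. Hence
\[
\FDR\ge\alpha\{1-O(\alpha)\}\sum_d\mu(d)\phi(d),
\]
which exceeds $\alpha$ for small $\alpha$.\qed

\section{Proof of Theorem~\ref{thm:arb}}\label{app:arb}

Let $U$ be the first true null with a primary rejection, with $U=\infty$ if there is none. For $i\in I_0$, put
\[
G_i=\frac{D_i}{R_{i-1}+1}\,\one\{i<U\}+\frac{q_i}{K_i^\circ}\,\one\{i=U\}.
\]
A false discovery at $i<U$ contributes at most $1/(R_{i-1}+1)$ to $\FDP(t)$. If there are $v\ge1$ false discoveries at positions $U,\dots,t$, then $v\le q_U$, and together they contribute at most $v/(v+R^\circ_{U-1})\le q_U/K_U^\circ$. Therefore
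\begin{equation}\label{eq:G}
\max_{t\le m}\FDP(t)\le\sum_{i\in I_0}G_i .
\end{equation}

Let $z_j$ be the number of true nulls before position $j$. Fix $i\in I_0$ and $x\in(0,1)$, and suppose that $G_i>x$. Then $i\le U$, so no earlier true null has a primary rejection. This gives $s^\circ>i^-$ and $K_i^\circ\le m-z_i$. Since $1/(R_{i-1}+1)\le q_i/K_i^\circ$, we also have $x<q_i/K_i^\circ$. Finally, $P_i\le F_i+e_i\psi_i(k)$ for some $k$ with $x<1/k$: take $k=1$ if $i=U$, and $k=R_{i-1}+1$ otherwise. It follows that $P_i$ is at most the deterministic number
\[
\sum_{j=i^-+1}^ia_j\sum_{l=q_j}^{m-z_i}\nu_j(l)\,\frac l{q_i}\,\one\Bigl\{x<\frac{q_i}l\Bigr\}
+e_i\sum_{l=1}^i\lambda_i(l)\,l\,\one\Bigl\{x<\frac1l\Bigr\}.
\]
By marginal validity, this number bounds $\Pr(G_i>x)$. Integrating over $x$ gives
\[
\E G_i\le\sum_{j=i^-+1}^ia_j\sum_{l=q_j}^{m-z_i}\nu_j(l)+e_i
\le\sum_{j=i^-+1}^ia_j\{1-z_j\nu_j(m)\}+e_i .
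\]
For the second inequality, note that $z_j=z_i$ for these $j$, that $z_j\le m-q_j$, and that each of the $z_j$ omitted atoms has mass at least $\nu_j(m)$.

The terms $a_j\{1-z_j\nu_j(m)\}$ are nonnegative for all $j$, and $\sum_{i\in I_0}e_i=\sum_ja_jz_j\nu_j(m)$. Summing over $i\in I_0$ and using \eqref{eq:G} yields
\begin{equation}\label{eq:total}
\Sup\le\sum_{j=1}^ma_j=\alpha .
\end{equation}
The same argument gives the inequality in \eqref{eq:total} for any nonnegative allocations, and also when all $e_i$ are replaced by zero.

The primary rejections are those of the rule with thresholds $F_i+e_i\psi_i(1)$. For the harmonic choice, these dominate the corrected thresholds at every history, by \eqref{eq:harm} and $c_j\le c_i$ for $j\le i$. For the point-mass choice, they dominate $L_i$ because $q_j\ge q_i$. If $\lambda_i(l)=1/(l\ell_i)$, then $T_i\ge e_i(R_{i-1}+1)/\ell_i$. The three containments follow by induction.\qed

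\section{Proofs of Theorem~\ref{thm:max} and Proposition~\ref{prop:both}}\label{app:max}

\subsection{Proof of Theorem~\ref{thm:max}}

Suppose that the conclusion fails for some $j$ with $q_j>\alpha m$. Let $i$ be the smallest position with $g_{ij}(d)>g^*_{ij}(d)$ for some history $d$. Then $q_i>\alpha m$. Take positive weights with $a:=a_j$ close to $\alpha$. We use three facts.

First, all thresholds are positive, because $g_{tt}\ge\nu_t(q_t)>0$. A zero $p$-value is therefore always rejected.

Second, for $t<i$ we have $\alpha g_{tj}=\alpha g^*_{tj}\le\alpha m/q_t<1$. All thresholds before $i$ are thus below one when $a$ is close enough to $\alpha$. Any history before $i$, including $d$, is then produced by $p$-values equal to zero or one.

Third, after $r\le1$ rejections every threshold is below one. Indeed, by induction on $t$ such a history before $t$ is produced by false nulls with $p$-values zero or one. Let $H_t,\dots,H_m$ be true, with $P_t$ uniform and the later $p$-values equal to one. FDR control gives $\min(1,T_t)\le(r+1)\alpha<1$.

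We now construct distributions from disjoint events. Every $p$-value that is not specified equals one. Put $x_t(k)=\min\{1,a\beta_j(k)/q_t\}$. Below, $\varepsilon>0$ is small and can be chosen independently of $a\in[\alpha/2,\alpha]$. In each case the events have total probability at most $\alpha m/\min(q_i,q_j)+\varepsilon<1$.

\medskip\noindent
\emph{Case $i\ge j$.} The run in $d$ must start no later than $j$, since otherwise both coefficients vanish. Hence $k_0=q_i+\sum_{t<i}d_t$ is at least $q_j$. Let $I_0=\{i,\dots,m\}$.

For $k=q_j,\dots,m$, take an event $A_k$ of probability $ak\nu_j(k)/q_i$. On it, let $P_t=0$ for $m-k<t<i$ and $P_t=x_t(k)$ for $t\ge i$. Exactly the last $k$ hypotheses are rejected, so the FDP is $q_i/k$. These events contribute $a$ to the FDR. The null $p$-values are valid, because $A_{q_j}\cup\dots\cup A_k$ has probability $a\beta_j(k)/q_i\le a\beta_j(k)/q_t$ for $t\ge i$.

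Add an event of probability $\varepsilon$ on which the history before $i$ is $d$, $P_i=x_i(k_0)+\varepsilon$, and $P_t=x_t(k_0)$ for $t>i$. For small $\varepsilon$ all true nulls are rejected on it, and the FDP is $q_i/k_0$. If $k_0<m$ and $\nu_j(k_0+1)>0$, reduce the probability of $A_{k_0+1}$ by $\varepsilon$. Otherwise every $A_k$ with $k>k_0$ has probability zero, and no reduction is needed. The variable $P_i$ remains valid. So do the later ones, because $a\beta_j(k_0)/q_i+\varepsilon\le a\beta_j(k_0)/q_t$ for $t>i$ and small $\varepsilon$. Thus
\[
\FDR\ge a+\varepsilon q_i\Bigl(\frac1{k_0}-\frac1{k_0+1}\Bigr).
\]

\medskip\noindent
\emph{Case $i<j$.} Let $I_0=\{i\}\cup\{j,\dots,m\}$. For $k=q_j,\dots,m-1$, take an event of probability $ak\nu_j(k)/q_j$. On it, the last $k-q_j$ false nulls have $p$-value zero, and $P_t=x_t(k)$ for $t\ge j$. By the third fact, the other false nulls are not rejected. All of $H_j,\dots,H_m$ are rejected, so the FDP is at least $q_j/k$.

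Take another event of probability $a\nu_j(m)$ on which $P_i=a\nu_j(m)$. By the third fact, $H_i$ is the only rejection, and the FDP is one. Finally, take an event of probability $\varepsilon$ on which the history before $i$ is $d$ and $P_i=a\nu_j(m)+\varepsilon$. On it $H_i$ is rejected, so the FDP is at least $1/m$. The null $p$-values are valid as before, and $\FDR\ge a+\varepsilon/m$.

\medskip
In both cases the FDR exceeds $\alpha$ when $a$ is close enough to $\alpha$, which is a contradiction.\qed

\subsection{Proof of Proposition~\ref{prop:both}}

Put $a=\alpha/m$. Choose $x>0$ so small that $y=2x\{1+\log(1/x)\}$ satisfies
\[
2x+y<1,\qquad\alpha(1+x)\le1,\qquad\frac{x^2}{2(x+y)}>y^2 .
\]
Let $n=\lceil ym\rceil$ and $I_0=\{n+1,\dots,m\}$. Take the following disjoint events, each of probability $a$. Unspecified $p$-values again equal one.
\begin{enumerate}
\item[(a)] For each $i>n$, an event with $P_i=a$.
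\item[(b)] For each $k=1,\dots,n$, an event on which the last $k$ false nulls have $p$-value zero and $P_t=(k+t-n)a$ for $t>n$.
\item[(c)] For each $i$ with $q_i\le xm$, an event on which all false nulls have $p$-value zero and $P_t=(t-i+2)a$ for $t\ge i$.
\end{enumerate}
Their total probability is at most $\alpha(1+x)$. For large $m$, each null $p$-value takes each positive multiple of $a$ below one on at most one event. Indeed, (a) uses only $a$, while (b) and (c) use larger multiples. The values in (c) are at most $(xm+1)a$ and occur only for $t>(1-x)m$, where those in (b) are larger. The null $p$-values are therefore valid.

Conventional fallback rejects $H_i$ in (a) and all true nulls in (b). In (c), for $t\ge i$,
\[
q_tc_t\le q_t\{1+\log(m/q_t)\}\le xm\{1+\log(1/x)\}\le n/2 .
\]
By induction, the corrected threshold at $t$ is at least $2(t-i+1)a$, so the corrected procedure rejects $H_i,\dots,H_m$.

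A valid sequential procedure makes no rejection along an initial string of $p$-values equal to one, since otherwise its FDR would equal one under a global null. If it contains both benchmarks, its FDP is therefore $1$ in (a), at least $1-n/m$ in (b), and at least $q_i/(q_i+n)$ in (c). Hence
\[
\liminf_{m\to\infty}\frac{\FDR}\alpha\ge(1-y)+y(1-y)+\frac{x^2}{2(x+y)}>1.\tag*{\qed}
\]

\section{Proof of Theorem~\ref{thm:worst}}\label{app:worst}

\emph{Upper bounds.} The PRDS fallback threshold is the threshold $F_i$ of \eqref{eq:harm} with allocations $a_jc_j$. Applying \eqref{eq:total} with all $e_i$ replaced by zero gives $\Sup\le\sum_ja_jc_j$.

Let $U$ be the first false rejection. By \eqref{eq:G}, $\max_t\FDP(t)>x$ implies $q_U/K_U>x$, and hence
\[
P_U\le\frac{K_UL_U}{q_U}\le\frac1x\sum_{j=U^-+1}^Ua_j .
\]
A union bound over the true nulls gives $\Pr\{\max_t\FDP(t)>x\}\le\min(1,\alpha/x)$. The integral of this bound over $(0,1)$ is $\alpha\{1+\log(1/\alpha)\}$.

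\medskip\noindent
\emph{Lower bound.} Choose $u$ with $q_u=\lceil\alpha m\rceil$, and let $I_0=\{u,\dots,m\}$. Put $x_{q_u-1}=0$ and
\[
x_k=\frac k{q_u}\sum_{j=m-k+1}^ua_j,\qquad k=q_u,\dots,m .
\]
These numbers increase, and $x_m\le1$. Let every null $p$-value equal one uniform variable $\xi$. When $x_{k-1}<\xi\le x_k$, set $P_j=0$ for $m-k<j<u$. Set all other false-null $p$-values to one.

On this event the threshold at $u$ is $x_k$, and the later thresholds are larger. Exactly the last $k$ hypotheses are rejected. Collecting the coefficient of each $a_j$ gives
\[
\FDR\ge\sum_{k=q_u}^m(x_k-x_{k-1})\frac{q_u}k
=\sum_{j\le u}a_j\Bigl(1+\sum_{k=q_j+1}^m\frac1k\Bigr)=\sum_{j\le u}a_jc_j .
\]
This proves \eqref{eq:worst}.

\medskip\noindent
\emph{Consequences.} Part (i) is immediate. For (ii), let the weights concentrate on $u$, and note that $c_u\to1+\log(1/\alpha)$ as $m\to\infty$. For (iii), the $c_j$ increase, so Chebyshev's sum inequality gives
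\[
\sum_j\omega_jc_j\le\frac1m\sum_jc_j=1+\frac1m\sum_{k=1}^m\frac{k-1}k=2-\frac{\ell_m}m,
\]
with equality for equal weights.\qed

\begin{thebibliography}{99}
\small

\bibitem[Benjamini and Hochberg(1995)]{bh}
Y.~Benjamini and Y.~Hochberg. Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{J. R. Stat. Soc. B}, 57:289--300, 1995.

\bibitem[Benjamini and Yekutieli(2001)]{by}
Y.~Benjamini and D.~Yekutieli. The control of the false discovery rate in multiple testing under dependency. \emph{Ann. Statist.}, 29:1165--1188, 2001.

\bibitem[Blanchard and Roquain(2008)]{br}
G.~Blanchard and E.~Roquain. Two simple sufficient conditions for FDR control. \emph{Electron. J. Stat.}, 2:963--992, 2008.

\bibitem[Fischer et~al.(2024)]{fxr}
L.~Fischer, Z.~Xu, and A.~Ramdas. An online generalization of the (e-)Benjamini--Hochberg procedure. arXiv:2407.20683, 2024.

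\bibitem[Goeman(2026)]{goeman}
J.~Goeman. A uniform improvement of the Benjamini--Hochberg procedure via e-closure. arXiv:2606.01854, 2026.

\bibitem[Grandhi et~al.(2026)]{ggls}
A.~Grandhi, W.~Guo, J.~M. Loh, and S.~Sarkar. False discovery rate control in ordered sequential testing: rejection-count and fallback procedures. arXiv:2611.20490, 2026.

\bibitem[Guo and Rao(2008)]{guorao}
W.~Guo and M.~B. Rao. On control of the false discovery rate under no assumption of dependency. \emph{J. Statist. Plann. Inference}, 138:3176--3188, 2008.

\bibitem[Javanmard and Montanari(2015)]{jm}
A.~Javanmard and A.~Montanari. On online control of false discovery rate. arXiv:1502.06197, 2015.

\bibitem[Lynch et~al.(2017)]{lynch}
G.~Lynch, W.~Guo, S.~K. Sarkar, and H.~Finner. The control of the false discovery rate in fixed sequence multiple testing. \emph{Electron. J. Stat.}, 11:4649--4673, 2017.

\bibitem[Marshall and Olkin(1967)]{mo}
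A.~W. Marshall and I.~Olkin. A multivariate exponential distribution. \emph{J. Amer. Statist. Assoc.}, 62:30--44, 1967.

\bibitem[Ramdas(2026)]{anchor}
A.~Ramdas. Anchored multiple testing: a transparent use of e-closure to improve FDR procedures. arXiv:2610.11279, 2026.

\bibitem[Su(2018)]{su}
W.~J. Su. The FDR-linking theorem. arXiv:1812.08965, 2018.

\bibitem[Tian and Ramdas(2021)]{tian}
J.~Tian and A.~Ramdas. Online control of the familywise error rate. \emph{Stat. Methods Med. Res.}, 30:976--993, 2021.

\bibitem[Wang and Ramdas(2022)]{wr}
R.~Wang and A.~Ramdas. False discovery rate control with e-values. \emph{J. R. Stat. Soc. B}, 84:822--852, 2022.

\bibitem[Wiens(2003)]{wiens}
B.~L. Wiens. A fixed sequence Bonferroni procedure for testing multiple endpoints. \emph{Pharm. Stat.}, 2:211--215, 2003.

\bibitem[Xu and Ramdas(2022)]{xr}
Z.~Xu and A.~Ramdas. Dynamic algorithms for online multiple testing. In \emph{Mathematical and Scientific Machine Learning}, 2022. arXiv:2010.13953.

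\bibitem[Xu et~al.(2025)]{closure}
Z.~Xu, A.~Solari, L.~Fischer, R.~de Heide, A.~Ramdas, and J.~Goeman. Bringing closure to false discovery rate control: a general principle for multiple testing. arXiv:2509.02517, 2025, revised 2026.

\bibitem[Xu et~al.(2026)]{xfr}
Z.~Xu, L.~Fischer, and A.~Ramdas. Improving online FDR procedures via online analogs of e-closure and compound e-values. arXiv:2603.24792, 2026.

\bibitem[Zrnic et~al.(2021)]{zrnic}
T.~Zrnic, A.~Ramdas, and M.~I. Jordan. Asynchronous online testing of multiple hypotheses. \emph{J. Mach. Learn. Res.}, 22(33):1--39, 2021.

\end{thebibliography}
\end{document}
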